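\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NUE}{{\rm NUE}}
\newcommand{\Mar}{{\rm Mar}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Symbolic dynamics via two Hofbauer diagrams]
{Symbolic dynamics for one dimensional maps\\ via two Hofbauer diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lima: for a piecewise $C^{1+\beta}$ interval map
with singularities and for each $\chi>0$, a single countable topological Markov shift codes
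all adapted measures with Lyapunov exponent above $\chi$, through a finite-to-one H\"older
continuous map. Our shift is the disjoint union of two Hofbauer diagrams, built on two
translates of the dyadic grid. Typical orbits missed by the first diagram have such low
complexity that almost every choice of the second grid catches them. The proof needs no
Pesin charts, inverse theorem or Bowen--Sina{\u\i} refinement, and the coding is at most
four-to-one on the whole shift.
\end{abstract}

\maketitle

\section{Introduction}\label{Section-introduction}

Cut the unit interval at the critical point of $x\mapsto 4x(1-x)$ and record which half
each iterate visits: the result is the full shift on two symbols. For other quadratic maps
the itineraries may obey constraints of arbitrarily long range, and Hofbauer showed how to
store these constraints in the vertices of a countable graph \cite{Hof79}. His construction
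is elementary, but for general piecewise monotone maps it has two defects. The coding need
not be H\"older continuous, and it can miss measures with positive Lyapunov exponent.

\medskip
Lima obtained a coding free of both defects \cite{Lim20}, by adapting the method that Sarig
created for surface diffeomorphisms \cite{Sar13}. Here we prove Lima's theorem by repairing
the two defects directly. We keep his setting, which is the following.

\medskip
Let $M=[0,0.5]$. Balls, open sets and boundaries are relative to $M$. Fix $\beta\in(0,1)$
and a map $f:M\to M$ of class $C^{1+\beta}$ outside a set $\mathscr D$ of discontinuities.

\medskip
\noindent
{\sc Singular set:} $\mathscr S:=\mathscr D\cup\{x\in M\setminus\mathscr D:df_x=0\}$.

\medskip
This set may be infinite. If it is empty, read $d(x,\mathscr S)$ as $0.5$.

\medskip
\noindent
{\sc Regularity of $f$:} There are $a,\mathfrak K>1$ with the following property. Whenever
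$x,f(x)\notin\mathscr S$, there is a radius $\mathfrak r(x)$ with
$\min\{d(x,\mathscr S),d(f(x),\mathscr S)\}^a<\mathfrak r(x)<1$ for which the balls
$D_x:=B(x,2\mathfrak r(x))$ and $E_x:=B(f(x),2\mathfrak r(x))$ satisfy:
\begin{enumerate}
\item[(A1)] $f$ maps $D_x$ diffeomorphically onto its image, and $f$ has an inverse branch
$g:E_x\to M$ with $g(f(x))=x$ that is a diffeomorphism onto its image.
\item[(A2)] $|df|$ on $D_x$ and $|dg|$ on $E_x$ take values in
$[d(x,\mathscr S)^a,d(x,\mathscr S)^{-a}]$.
\item[(A3)] $df$ on $D_x$ and $dg$ on $E_x$ are $\beta$--H\"older with constant $\mathfrak K$.
\end{enumerate}

\medskip
\noindent
{\sc The class $\mathscr M_\chi$:} For $\chi>0$, it consists of the $f$--invariant
probability measures $\mu$, ergodic or not, that are:
\begin{enumerate}[$\circ$]
\item {\em $f$--adapted}: $\log d(x,\mathscr S)\in L^1(\mu)$.
\item {\em $\chi$--expanding}: $\lim_{n\to\infty}\frac1n\log|df^n_x|>\chi$ for $\mu$--a.e. $x$.
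\end{enumerate}

\medskip
In the statement below, $\Sigma^\#$ is the recurrent set of $\Sigma$, $(\wh M,\wh f)$ is the
natural extension, and $\wh\mu$ is the lift of $\mu$. These notions are recalled in
Subsections \ref{Section-preliminaries} and \ref{Section-natural-extension}.

\begin{theorem}\label{Thm-Main}
Let $f$ satisfy {\rm (A1)--(A3)} and let $\chi>0$. There are a countable topological Markov
shift $(\Sigma,\sigma)$ and a H\"older continuous map $\pi:\Sigma\to\wh M$ such that:
\begin{enumerate}[{\rm (1)}]
\item $\pi\circ\sigma=\wh f\circ\pi$.
\item $\pi[\Sigma^\#]$ has full $\wh\mu$--measure for every $\mu\in\mathscr M_\chi$.
\item Every point of $\wh M$ has at most four pre-images in $\Sigma$.
\end{enumerate}
\end{theorem}

This contains \cite[Thm. 1.1]{Lim20}, where part (3) only asserts that the restriction of
$\pi$ to $\Sigma^\#$ is finite-to-one.

\subsection{Applications}

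In \cite{Lim20} the coding is used to count periodic points and equilibrium measures. This
requires projecting periodic orbits and lifting measures, and both operations are immediate
here. By parts (1) and (3), $\#{\rm Fix}(f^n)\geq\frac14\#{\rm Fix}(\sigma^n)$ for all $n\geq1$.
The proof also provides a measurable equivariant right inverse $\iota$ of $\pi$, defined
$\wh\mu$--a.e. for every $\mu\in\mathscr M_\chi$. Hence $\wh\mu$ is isomorphic to the
$\sigma$--invariant measure $\iota_*\wh\mu$.

\subsection{Related literature}

We describe the earlier proofs and the sources of the ideas that we borrow.

\medskip
\noindent
{\sc Sarig's method:} The proof in \cite{Lim20} constructs Pesin charts, discretizes them,
and shadows pseudo-orbits of charts. It then proves an inverse theorem, which compares the
pseudo-orbits that shadow a given orbit, and applies the Bowen--Sina{\u\i} refinement as in
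\cite{Sar13}. The later codings of non-invertible maps in \cite{ALP24,XZZ26} follow the
same scheme. The one by Araujo, Lima and Poletti \cite{ALP24} works in every dimension and
gives a locally compact shift; our argument does neither. Buzzi showed that codings of this
type can be made injective by a further construction \cite{Buz20}, so bounded multiplicity
is not in itself a new phenomenon.

\medskip
\noindent
{\sc Hofbauer diagrams:} We use Buzzi's variant of Hofbauer's graph, the complete Markov
diagram \cite{Buz05}. Lemmas \ref{Lemma-cut} and \ref{Lemma-decorations}(1) belong to this
theory, and we include their short proofs. For a finite partition into intervals of
monotonicity, ergodic measures of positive entropy lift to the diagram \cite{Hof79,Kel89}.
For smooth maps cut at their critical points, so do those with positive exponent, see
\cite{Kel89} and \cite[Thm. 8]{BT09}. In general a positive exponent is not enough
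\cite[Example 3]{BK14}. The decomposition of itineraries in Section \ref{Section-lifting}
is modeled on the one that Hofbauer and Buzzi use to bound the entropy of measures that do
not lift.

\medskip
\noindent
{\sc Hyperbolic times:} The blocks of Section \ref{Section-symbolic-dynamics} are the
stretches between consecutive hyperbolic times, a notion due to Pliss and Alves
\cite{Pli72,Alv00}. Pinheiro used such times to build inducing schemes for expanding
measures \cite{Pin11}.

\medskip
\noindent
{\sc Random boundaries:} It is classical to use the Borel--Cantelli lemma to place
boundaries so that the typical orbits of {\em one} measure approach them slowly
\cite{LS82,LS19}. Randomly translated dyadic grids are a standard tool in harmonic analysis
\cite{NTV03}. The step that is new, to our knowledge, is Theorem \ref{Thm-two-grids}: the
failure of one diagram is used to make a random choice that serves {\em all} measures at once.

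\subsection{Method of proof}

The proof has four steps.
\begin{enumerate}[(1)]
\item For each translate of the dyadic grid, take as letters the maximal dyadic intervals on
which $\log|df|$ is almost constant. If an orbit does not lift to the Hofbauer diagram, then
arbitrarily long pieces of its past follow the orbit of an endpoint of a letter.
\item Fix a first grid. Such pieces have short descriptions, so by the subadditive ergodic
theorem {\em all} long pieces of the past ending at time zero have short descriptions. This
confines the position at time $-n$ to a small set $A_n$ that does not depend on the measure.
\item Choose a second grid that stays away from the sets $A_n$. Then almost every orbit lifts
to one of the two diagrams.
\item Let each vertex also record the itinerary up to the next hyperbolic time. This makes
the coding H\"older continuous.
\end{enumerate}
In each diagram a path is determined by its letters, and an orbit has at most two
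itineraries, one from each side. This is the reason for the bound four.

\subsection{Preliminaries}\label{Section-preliminaries}

Consider an oriented graph with countably many vertices.

\medskip
\noindent
{\sc Topological Markov shift (TMS):} It is the set $\Sigma$ of paths
$\un v=(v_n)_{n\in\Z}$ on the graph, with the left shift $\sigma$ and the distance
$d(\un v,\un v')=\exp(-\min\{|n|:v_n\neq v_n'\})$. The {\em recurrent set} $\Sigma^\#$
consists of the paths that repeat some vertex infinitely often in the future and some vertex
infinitely often in the past.

\medskip
By the Poincar\'e recurrence theorem, $\Sigma^\#$ has full measure for every
$\sigma$--invariant probability. We need two other facts about an invertible
probability preserving map $T$.
\begin{enumerate}[$\circ$]
\item {\sc Birkhoff's theorem:} If $\vf\in L^1$, then the averages of $\vf$ along $T$ and
along $T^{-1}$ converge a.e. to the same finite limit. In particular
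$\frac1n\vf\circ T^{-n}\to0$ a.e.
\item {\sc Kingman's theorem} \cite{Kin68}: If $\vf_n\geq0$ are measurable, $\vf_1\in L^1$,
and $\vf_{n+k}\leq\vf_n+\vf_k\circ T^n$ for all $n,k\geq1$, then $\frac1n\vf_n$ converges a.e.
\end{enumerate}
We write $|J|$ for the length of an interval $J$.

\subsection{Natural extensions}\label{Section-natural-extension}

Let $\wh M$ be the set of sequences $\wh x=(x_n)_{n\in\Z}$ in $M$ with $f(x_n)=x_{n+1}$ for
all $n$, and let $\wh f:\wh M\to\wh M$ be the left shift. We use the distance
$\wh d(\wh x,\wh y)=\sup_{n\leq0}2^n|x_n-y_n|$ and the sigma-algebra generated by the
coordinates. The {\em lift} of an $f$--invariant probability $\mu$ is the unique
$\wh f$--invariant probability $\wh\mu$ under which $x_0$ has law $\mu$.

\section{Coarse graining}\label{Section-coarse-graining}

Fix $\chi>0$ from now on. In this section we attach a countable alphabet to each
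$t\in[0,1)$. Put
$$
\rho(x):=\min\{d(x,\mathscr S),d(f(x),\mathscr S)\}\quad\text{and}\quad
U:=\{x\in M:\rho(x)>0\}.
$$
By (A1), $f$ is a diffeomorphism on every interval contained in $U$. Moreover, if
$P\subset U$ is open then so is $f(P)$: for $x\in P$ and $g$ as in (A1), the neighborhood
$g^{-1}(P)$ of $f(x)$ lies in $f(P)$.

\subsection{Cells}

A {\em $t$--dyadic interval of level $k\geq0$} is a connected component of
$M\setminus(t+2^{-k}\Z)$. It is open in $M$ and has length at most $2^{-k}$, with equality
unless it contains an endpoint of $M$. Two $t$--dyadic intervals are nested or disjoint, and
each lies in only finitely many others. Let $\Gamma_t:=\bigcup_{k\geq0}(t+2^{-k}\Z)$.

\medskip
\noindent
{\sc The alphabet $\mathscr P_t$:} An interval $J$ is {\em good} if $\ov J\subset U$ and
$\log|df|$ oscillates by at most $\chi/2$ on $J$. A {\em cell} is a maximal good $t$--dyadic
interval, and $\mathscr P_t$ is the set of cells.

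\medskip
Cells are pairwise disjoint. A cell $P$ with $|P|\geq2^{-k}$ has level at most $k$, so its
boundary $\partial P=\ov P\setminus P$ satisfies
\begin{equation}\label{eq-boundary}
|P|\geq2^{-k}\ \Longrightarrow\ \partial P\subset t+2^{-k}\Z.
\end{equation}

\begin{lemma}\label{Lemma-cells}
For each $t$ there is $c>0$ such that every $x\in U\setminus\Gamma_t$ belongs to a cell of
length at least $c\rho(x)^{2a/\beta}$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ with $\mathfrak K\eta^\beta\leq1-e^{-\chi/4}$. Write $\rho=\rho(x)$ and
$r=\eta\rho^{2a/\beta}<\rho^{2a}$. Let $y\in M$ with $|y-x|\leq r$. Then $y\in D_x$ and
$|y-x|<\rho$, and (A2) gives $|f(y)-f(x)|\leq\rho^{-a}r<\rho$. Hence $y\in U$. By (A2)--(A3),
$$
\left|\frac{df_y}{df_x}-1\right|\leq\rho^{-a}\mathfrak Kr^\beta\leq1-e^{-\chi/4},
$$
so $\log|df_y|$ differs from $\log|df_x|$ by at most $\chi/4$. Take $k$ with
$r/2<2^{-k}\leq r$. The $t$--dyadic interval of level $k$ containing $x$ is good, hence lies
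in a cell. This cell has length greater than $r/2$, unless it is one of the at most two
cells that contain an endpoint of $M$. Let $c$ be the minimum of $\eta/2$ and the lengths of
those cells.
\end{proof}

\subsection{Cylinders and followers}

A {\em word} is a nonempty finite string of cells of $\mathscr P_t$.

\medskip
\noindent
{\sc Cylinder, follower and excess:} For a word $w=P_0\cdots P_{n-1}$, these are respectively
$$
[w]:=\bigcap_{i=0}^{n-1}f^{-i}(P_i),\qquad F(w):=f^{n-1}([w]),\qquad
\lambda(w):=\sum_{i=0}^{n-1}\Big(\inf_{P_i}\log|df|-\frac\chi2\Big).
$$

Since $f$ is continuous and monotone on each cell, a nonempty cylinder is an interval open
in $M$, and in particular is not a single point. Distinct words of the same length have
disjoint cylinders. On $[w]$ the map $f^n$ is a diffeomorphism into $M$ with
$|df^n|\geq e^{\chi n/2+\lambda(w)}$, hence
\begin{equation}\label{eq-length}
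\lambda(w)\geq0\ \Longrightarrow\ |[w]|\leq e^{-\chi n/2}.
\end{equation}
For every cell $P$, the definitions give
\begin{equation}\label{eq-followers}
f([Pw])=f(P)\cap[w],\qquad F(Pw)\subset F(w),\qquad F(wP)=f(F(w))\cap P.
\end{equation}

\begin{lemma}\label{Lemma-cut}
If $\emptyset\neq F(Pw)\neq F(w)$, then $\ov{[Pw]}$ meets $\partial P$.
\end{lemma}

\begin{proof}
By assumption, the open set $f([Pw])=f(P)\cap[w]$ is neither empty nor all of $[w]$. Since
$[w]$ is connected, the closure of $f([Pw])$ contains a point $z\in[w]\setminus f(P)$. As
$f$ is continuous on the compact set $\ov P$, we have $z=f(y)$ for some $y\in\ov{[Pw]}$.
Then $y\in\ov P\setminus P$.
\end{proof}

\subsection{Typical itineraries}

If each coordinate $x_n$ of $\wh x\in\wh M$ lies in a cell $P_n\in\mathscr P_t$, we call
$(P_n)_{n\in\Z}$ the {\em $t$--itinerary} of $\wh x$.

\medskip
\noindent
{\sc The set $\NUE_t$:} It is the $\wh f$--invariant set of points that have a
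$t$--itinerary satisfying, as $n\to+\infty$:
\begin{enumerate}
\item[(N1)] $\lambda(P_0\cdots P_n)\to+\infty$ and $\lambda(P_{-n}\cdots P_0)\to+\infty$.
\item[(N2)] $\frac1n\log|P_{-n}|\to0$.
\end{enumerate}

\begin{lemma}\label{Lemma-typical}
There is a countable set $\mathscr E\subset[0,1)$ such that, for all $t\notin\mathscr E$ and
all $\mu\in\mathscr M_\chi$, we have $\wh\mu[\NUE_t]=1$ and $\log|P_0|\in L^1(\wh\mu)$.
\end{lemma}

\begin{proof}
Let $\mu\in\mathscr M_\chi$. By adaptedness and invariance, $\log\rho\in L^1(\mu)$ and so
$\mu(U)=1$. By Poincar\'e recurrence, an atom $x$ of $\mu$ is periodic, say of period $p$.
Its orbit lies in $U$ and $|df^p_x|>1$, so $x$ is isolated in ${\rm Fix}(f^p)$. Only
countably many points are isolated in some ${\rm Fix}(f^p)$. Let $\mathscr E$ be the
countable set of those $t$ for which $\Gamma_t$ contains such a point.

If $t\notin\mathscr E$ then $\mu(\Gamma_t)=0$. By Lemma \ref{Lemma-cells}, $\wh\mu$--a.e.
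point has a $t$--itinerary and $\log|P_0|\in L^1(\wh\mu)$. Birkhoff's theorem gives (N2). By
(A2) we have $\log|df|\in L^1(\mu)$, so the forward and backward averages of $\log|df_{x_n}|$
converge a.e. to the same limit, which exceeds $\chi$. Since
$\lambda(P_n)\geq\log|df_{x_n}|-\chi$, this gives (N1).
\end{proof}

\section{The lifting problem}\label{Section-lifting}

The itineraries that lift to a Hofbauer diagram are those whose remote past imposes no
constraint on the future.

\medskip
\noindent
{\sc Markovian sequence:} A sequence of cells $(P_n)_{n\in\Z}$ is {\em Markovian at time $n$}
if the nested sets $F(P_{n-k}\cdots P_n)$ equal one nonempty set $F_n$ for all large $k$. It
is {\em Markovian} if this holds for every $n\in\Z$.

\medskip
\noindent
{\sc The set $\Mar_t$:} It is the $\wh f$--invariant set of points of $\NUE_t$ whose
$t$--itinerary is Markovian.

\medskip
The goal of this section is to show that two grids are enough.

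\begin{theorem}\label{Thm-two-grids}
There are $s,t\in[0,1)$ such that $\wh\mu[\Mar_s\cup\Mar_t]=1$ for every
$\mu\in\mathscr M_\chi$.
\end{theorem}

Fix any $s\in[0,1)\setminus\mathscr E$. We use the letter $Q$ for cells of $\mathscr P_s$.

\subsection{The cost of a word}

Call a word $w=Q_0\cdots Q_{n-1}$ {\em extreme} if $[w]$ is nonempty and shares an endpoint
with $Q_0$. In this case, define its {\em price} by
$$
p(w):=\log\frac{4n^2}{|Q_0|}>0.
$$
Words of length one are extreme. At most two extreme words have a given length and a given
first letter, because their cylinders are disjoint nondegenerate intervals. Therefore
\begin{equation}\label{eq-Kraft}
\sum_{w\text{ extreme}}e^{-p(w)}\leq
\sum_{Q\in\mathscr P_s}\sum_{n\geq1}\frac{2|Q|}{4n^2}\leq\frac14\sum_{n\geq1}\frac1{n^2}<\frac12.
\end{equation}

\medskip
\noindent
{\sc Cost:} For a word $u$ over $\mathscr P_s$, let $\cost(u)$ be the minimum of
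$p(w_1)+\cdots+p(w_k)$ over all ways of writing $u=w_1\cdots w_k$ with every $w_i$ extreme.

\medskip
Clearly $\cost(uu')\leq\cost(u)+\cost(u')$. By \eqref{eq-Kraft} we have
$\sum_ue^{-\cost(u)}\leq\sum_{k\geq1}2^{-k}=1$, hence
\begin{equation}\label{eq-count}
\#\{u:\cost(u)\leq R\}\leq e^R\quad\text{for all }R>0.
\end{equation}

\subsection{Choice of the second grid}

Put $\ve:=\chi/8$. For $n\geq1$, define:
\begin{enumerate}[$\circ$]
\item $A_n:=$ the union of the cylinders $[u]$ with $\cost(u)\leq\ve n$ and
$|[u]|\leq e^{-4\ve n}$.
\item $k_n:=$ the integer with $\frac12e^{-\ve n}<2^{-k_n}\leq e^{-\ve n}$.
\item $T_n:=$ the set of $t\in[0,1)$ for which some point of $t+2^{-k_n}\Z$ is at distance
at most $e^{-4\ve n}$ from $A_n$.
\end{enumerate}
By \eqref{eq-count}, the closed $e^{-4\ve n}$--neighborhood of $A_n$ in $\R$ is a union of at
most $e^{\ve n}$ intervals $J$ with $|J|\leq3e^{-4\ve n}$. For each of them, the set of
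$t\in[0,1)$ such that $t+2^{-k_n}\Z$ meets $J$ has Lebesgue measure at most $2^{k_n}|J|$. Thus
$$
{\rm Leb}(T_n)\leq e^{\ve n}\cdot2e^{\ve n}\cdot3e^{-4\ve n}=6e^{-2\ve n}.
$$
By the Borel--Cantelli lemma, we can fix $t\in[0,1)\setminus\mathscr E$ that belongs to only
finitely many $T_n$. This choice does not involve any invariant measure.

\subsection{Proof of Theorem \ref{Thm-two-grids}}

Let $\mu\in\mathscr M_\chi$. By \eqref{eq-followers}, an itinerary that is Markovian at time
$n$ is Markovian at time $n+1$. So, for either grid, the sets of points whose itinerary is
Markovian at time $n$ increase with $n$. They have the same measure by invariance, hence they
coincide a.e. It is therefore enough to prove that, for $\wh\mu$--a.e. $\wh x$, either the
$s$--itinerary $(Q_n)$ or the $t$--itinerary $(P_n)$ is Markovian at time zero.

Apply Kingman's theorem to $T=\wh f^{-1}$ and $\vf_n(\wh x)=\cost(Q_{-n+1}\cdots Q_0)$. This
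is allowed because $\vf_1=\log(4/|Q_0|)$ is integrable by Lemma \ref{Lemma-typical}. Together
with that lemma, it shows that for $\wh\mu$--a.e. $\wh x$:
\begin{equation}\label{eq-typical}
\wh x\in\NUE_s\cap\NUE_t\quad\text{and}\quad
\lim_{n\to\infty}\tfrac1n\cost(Q_{-n}\cdots Q_0)\text{ exists}.
\end{equation}
Fix such a point. By (N1) and \eqref{eq-length}, for all large $n$ the cylinders
$[Q_{-n}\cdots Q_0]$ and $[P_{-n}\cdots P_0]$ have length at most
$e^{-\chi n/2}=e^{-4\ve n}$. Both contain $x_{-n}$.

\medskip
\noindent
{\sc Claim 1:} If $(Q_n)$ is not Markovian at time zero, then $x_{-n}\in A_n$ for all large $n$.

\begin{proof}[Proof of Claim $1$]
The sets $F(Q_{-n}\cdots Q_0)$ contain $x_0$ and decrease strictly infinitely often. By Lemma
\ref{Lemma-cut}, the word $Q_{-n}\cdots Q_0$ is extreme for infinitely many $n$. For these
$n$, (N2) gives
$$
\cost(Q_{-n}\cdots Q_0)\leq\log\frac{4(n+1)^2}{|Q_{-n}|}=o(n).
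$$
Hence the limit in \eqref{eq-typical} is zero, and so $\cost(Q_{-n}\cdots Q_0)\leq\ve n$ for
{\em all} large $n$. Thus $[Q_{-n}\cdots Q_0]\subset A_n$ for all large $n$.
\end{proof}

\noindent
{\sc Claim 2:} If $(P_n)$ is not Markovian at time zero, then
$d(x_{-n},t+2^{-k_n}\Z)\leq e^{-4\ve n}$ for infinitely many $n$.

\begin{proof}[Proof of Claim $2$]
Again by Lemma \ref{Lemma-cut}, for infinitely many $n$ the closure of $[P_{-n}\cdots P_0]$
contains a point $y\in\partial P_{-n}$. If $n$ is large then $|y-x_{-n}|\leq e^{-4\ve n}$,
and $|P_{-n}|\geq e^{-\ve n}\geq2^{-k_n}$ by (N2). By \eqref{eq-boundary},
$y\in t+2^{-k_n}\Z$.
\end{proof}

If neither itinerary were Markovian at time zero, the two claims would give $t\in T_n$ for
infinitely many $n$, contrary to the choice of $t$. This proves
Theorem \ref{Thm-two-grids}. \qed

\section{Symbolic dynamics}\label{Section-symbolic-dynamics}

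It remains to code $\Mar_t$. In the next two subsections $t\in[0,1)$ is arbitrary, and words
are over $\mathscr P_t$.

\subsection{A Hofbauer diagram with hyperbolic times}

A vertex will hold the part of the past that still constrains the future, together with
enough of the future to guarantee expansion.

\medskip
\noindent
{\sc Reduction:} $\red(w)$ is the shortest nonempty suffix of $w$ whose follower is $F(w)$.

\medskip
\noindent
{\sc Block:} A word $b$ is a {\em block} if $\lambda(b)\geq0$ and $\lambda(b')<0$ for every
nonempty proper prefix $b'$ of $b$.

\medskip
\noindent
{\sc The graph $\mathscr G_t$:} A vertex is a triple $(w,b,j)$, where $w$ is a word with
$F(w)\neq\emptyset$, $b$ is a block, and the $j$--th letter of $b$ is the last letter of $w$.
We call this cell the {\em letter} of the vertex. If $(w',b',j')$ has letter $P'$, we draw an
edge $(w,b,j)\to(w',b',j')$ when:
\begin{enumerate}
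\item[(E1)] $w'=\red(wP')$.
\item[(E2)] Either $(b',j')=(b,j+1)$, or $j$ is the length of $b$ and $j'=1$.
\end{enumerate}

\medskip
The graph is countable. Let $\Sigma_t$ be its TMS. A path with letters $(P_n)_{n\in\Z}$
amounts to two independent pieces of data:
\begin{enumerate}[$\circ$]
\item A {\em memory}: words $(w_n)_{n\in\Z}$ with $F(w_n)\neq\emptyset$ and
$w_n=\red(w_{n-1}P_n)$.
\item A {\em division}: a set of integers $\cdots<m_{-1}<m_0<m_1<\cdots$ such that every
$P_{m_i}\cdots P_{m_{i+1}-1}$ is a block.
\end{enumerate}
Call $m$ a {\em hyperbolic time} of $(P_n)$ if $\lambda(P_n\cdots P_{m-1})\geq0$ for all $n<m$.

\begin{lemma}\label{Lemma-decorations}
Let $(P_n)_{n\in\Z}$ be a sequence of cells.
\begin{enumerate}[{\rm (1)}]
\item It has a memory if and only if it is Markovian, and the memory is then unique.
\item If it has a division, this division is the set of its hyperbolic times. If it satisfies
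{\rm (N1)}, then it has a division.
\end{enumerate}
In particular, a path of $\Sigma_t$ is determined by its letters.
\end{lemma}

\begin{proof}
(1) Let $(w_n)$ be a memory. By \eqref{eq-followers} and induction on $k$, the word $w_n$ is
a suffix of $w_{n-k}P_{n-k+1}\cdots P_n$ and has the same follower. Taking $k$ large, we see
that $w_n$ is a suffix of $\cdots P_{n-1}P_n$. As this holds for every index, the words
$w_{n-k}P_{n-k+1}\cdots P_n$ are arbitrarily long suffixes of $\cdots P_{n-1}P_n$, all with
follower $F(w_n)$. Hence the sequence is Markovian with $F_n=F(w_n)$. Since $w_n$ is a
reduction,
\begin{equation}\label{eq-memory}
w_n\text{ is the shortest suffix of }\cdots P_{n-1}P_n\text{ with follower }F_n.
\end{equation}
This proves uniqueness. Conversely, given a Markovian sequence, define $w_n$ by
\eqref{eq-memory}. By \eqref{eq-followers} we have $F(w_{n-1}P_n)=f(F_{n-1})\cap P_n=F_n$,
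and so $\red(w_{n-1}P_n)=w_n$.

\medskip
\noindent
(2) Define $(L_n)_{n\in\Z}$ by $L_0=0$ and $L_{n+1}-L_n=\lambda(P_n)$. Then $m$ is a
hyperbolic time iff $L_m=\max_{n\leq m}L_n$. Also, $P_m\cdots P_{m'-1}$ is a block iff $m'$
is the first time after $m$ with $L_{m'}\geq L_m$. For a division, the values $L_{m_i}$ are
thus nondecreasing, and $L_n<L_{m_i}$ for $m_i<n<m_{i+1}$. So the $m_i$ are exactly the
hyperbolic times.

Under (N1) we have $L_n\to\pm\infty$ as $n\to\pm\infty$. For each $N$ the maximum
$\max_{n\leq N}L_n$ is then attained, necessarily at a hyperbolic time, and it tends to
$+\infty$ with $N$. Hence the set of hyperbolic times is unbounded below and above. If $m$ is
one of them, the next one is the first $m'>m$ with $L_{m'}\geq L_m$. So they form a division.
\end{proof}

\subsection{The coding}

Let $\un v\in\Sigma_t$ have letters $(P_n)$. By Lemma \ref{Lemma-decorations}(1), all
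cylinders $[P_n\cdots P_m]$ are nonempty. By Lemma \ref{Lemma-decorations}(2) and
\eqref{eq-length},
\begin{equation}\label{eq-contraction}
|[P_n\cdots P_{m-1}]|\leq e^{-\chi(m-n)/2}
\quad\text{if $m$ is in the division of $\un v$ and $n<m$.}
\end{equation}

\medskip
\noindent
{\sc The map $\pi_t:\Sigma_t\to\wh M$:} Put $\pi_t(\un v):=(x_n)_{n\in\Z}$, where
$$
\{x_n\}:=\bigcap_{m\geq n}\ov{[P_n\cdots P_m]}.
$$

The intersection is a single point by compactness and \eqref{eq-contraction}. Since $f$ is
continuous on $\ov{P_n}$ and maps $[P_n\cdots P_m]$ into $[P_{n+1}\cdots P_m]$, we have
$f(x_n)=x_{n+1}$. So $\pi_t$ takes values in $\wh M$, and clearly
$\pi_t\circ\sigma=\wh f\circ\pi_t$.

\begin{theorem}\label{Thm-one-grid}
The following holds for every $t\in[0,1)$.
\begin{enumerate}[{\rm (1)}]
\item {\sc H\"older continuity:}
$\wh d(\pi_t(\un v),\pi_t(\un v'))\leq d(\un v,\un v')^\theta$, where
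$\theta=\min\{\chi/2,\log2\}$.
\item {\sc Multiplicity:} Every point of $\wh M$ has at most two pre-images under $\pi_t$.
\item {\sc Right inverse:} There is a measurable map $\iota_t:\Mar_t\to\Sigma_t$ with
$\pi_t\circ\iota_t={\rm Id}$ and $\iota_t\circ\wh f=\sigma\circ\iota_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $d(\un v,\un v')=e^{-N}$, $\pi_t(\un v)=(x_n)$ and $\pi_t(\un v')=(x_n')$. Since
$\wh d\leq1$, we may assume $N\geq1$. The paths agree at the times $|n|<N$, and their common
vertex at time $N-1$ contains its whole block. So their divisions share a time $m\geq N$ such
that their letters agree for $-N<n<m$. By \eqref{eq-contraction},
$|x_n-x_n'|\leq e^{-\chi N/2}$ for $-N<n\leq0$. For $n\leq-N$ we have
$2^n|x_n-x_n'|\leq2^{-N}$.

\medskip
\noindent
(2) Suppose that three distinct paths are mapped to $\wh x$. By Lemma
\ref{Lemma-decorations}, their three words $P_{-n}\cdots P_n$ are distinct for large $n$. The
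cylinders of these words are pairwise disjoint nondegenerate intervals, each with $x_{-n}$ in
its closure. This is impossible on the real line.

\medskip
\noindent
(3) By Lemma \ref{Lemma-decorations}, the itinerary of $\wh x\in\Mar_t$ is the sequence of
letters of a unique path $\iota_t(\wh x)$. Uniqueness gives equivariance. The map is
measurable, because the words \eqref{eq-memory} and the hyperbolic times are defined by
countably many conditions on the itinerary. Finally, $x_n\in[P_n\cdots P_m]$ for all
$m\geq n$, so $\pi_t(\iota_t(\wh x))=\wh x$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-Main}}

Take $s,t$ from Theorem \ref{Thm-two-grids}. Let $\Sigma=\Sigma_s\sqcup\Sigma_t$ be the TMS of
the disjoint union of $\mathscr G_s$ and $\mathscr G_t$, and let $\pi$ equal $\pi_s$ on
$\Sigma_s$ and $\pi_t$ on $\Sigma_t$. The two pieces are at distance one from each other, so
$\pi$ is H\"older continuous by Theorem \ref{Thm-one-grid}(1). Part (1) holds by
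construction, and part (3) follows from Theorem \ref{Thm-one-grid}(2).

For part (2), define $\iota:=\iota_s$ on $\Mar_s$ and $\iota:=\iota_t$ on
$\Mar_t\setminus\Mar_s$. This is a measurable equivariant right inverse of $\pi$. If
$\mu\in\mathscr M_\chi$, then $\iota$ is defined $\wh\mu$--a.e. by Theorem
\ref{Thm-two-grids}. Thus $\iota_*\wh\mu$ is a $\sigma$--invariant probability, and it gives
full measure to $\Sigma^\#$. Hence $\pi[\Sigma^\#]$ contains the set
$\iota^{-1}[\Sigma^\#]$, which has full $\wh\mu$--measure. \qed

\end{document}
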